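\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\git}{/\!\!/}
\newcommand{\p}{\partial}

\begin{document}
\title[Mirror maps are differentially algebraic]{Genus zero potentials and mirror maps beyond semi-positivity are differentially algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror map of a semi-positive GIT quotient is read off from two coefficients of its $I$-function. Without semi-positivity it is defined only by an infinite recursion. We prove that, for linear GIT quotients satisfying the usual hypotheses of abelianization, it nevertheless solves a finite system of algebraic differential equations, and that the same holds for the big genus zero potential. Differential algebraicity of the potential also persists where no mirror formula is available. It passes to projective bundles and blow-ups and, for ambient insertions, to zero loci of arbitrary globally generated vector bundles. It holds for all smooth projective varieties with a torus action with isolated fixed points, and for all smooth complete intersections in projective space, even primitive classes included.
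\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Ciocan-Fontanine and Kim \cite{CK} compare the genus zero $\varepsilon$-stable quasimap theory of a GIT quotient with its Gromov-Witten theory through a change of variables $\tau^{\infty,\varepsilon}$, which generalizes the mirror map. Their wall-crossing conjecture has since been proved for all targets by Zhou \cite{Zh}.

For semi-positive targets the change of variables has a closed form: at $\varepsilon=0+$ it is $(\mathbf t+I_1)/I_0$. In general it is constructed one degree at a time, and the absence of a good expression for it is pointed out in \cite[\S1.6]{CK}. Thus the $I$-function satisfies a finite system of differential equations, but the Gromov-Witten potential is separated from it by an infinite process. In this paper we ask how much of the finiteness survives. Linear equations are the wrong framework, since the potential of $\PP^2$ is already governed by Painlev\'e VI \cite{Du}. We use the following notion.

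\begin{Def}
A power series in finitely many variables is {\em differentially algebraic} if its partial derivatives of all orders generate a field of finite transcendence degree over $\CC$.
\end{Def}

Equivalently, the series is one component of a solution of a finite system $\p y_i/\p x_j=R_{ij}(y_1,\dots,y_n)$ with rational right-hand sides.

For a smooth complex projective variety $Y$, put
$$F_Y=\sum_{\beta,m}\frac{Q^\beta}{m!}\langle\tau,\dots,\tau\rangle_{0,m,\beta},\qquad \tau\in H^{\mathrm{ev}}(Y,\CC).$$
We call $Y$ differentially algebraic if $F_Y$ is.

\subsection{GIT quotients and mirror maps}\label{intro GIT}
Let $V$ be a representation of a connected reductive group $G$ with maximal torus $T$, and let $\theta$ be a character of $G$. We call $(V,G,\theta)$ {\em admissible} if $V\git_\theta T$ is projective, $G$ and $T$ act freely on their respective semistable loci, and the $G$-unstable locus has codimension at least two. Smooth projective toric varieties and flag varieties of type $A$ are the first examples. Nothing is assumed about the anticanonical class.

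\begin{Thm}\label{GIT}
Let $(V,G,\theta)$ be admissible and let $Y=V\git_\theta G$.

$(i)$ $Y$ is differentially algebraic.

$(ii)$ Let $E$ be a convex representation, possibly zero, which induces a globally generated bundle on $Y$ and whose weights are nonnegative on the effective classes of $(V,T,\theta)$. Then for every $\varepsilon\geq0+$ the transformation $\tau^{\infty,\varepsilon}$ of the $E$-twisted theory is differentially algebraic as a series in $(Q,\mathbf t)$.
\end{Thm}

\subsection{Zero loci}
The next result involves neither a GIT presentation nor an $I$-function.

\begin{Thm}\label{closure}
Let $Y$ be differentially algebraic.

$(i)$ Every projective bundle $\PP(F)\to Y$ is differentially algebraic. So is the blow-up of $Y$ along a smooth differentially algebraic center.

$(ii)$ Let $j:X\hookrightarrow Y$ be the smooth zero locus of a regular section of a globally generated vector bundle $E$. Then
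$$F_{X/Y}:=\sum_{\beta,m}\frac{Q^{j_*\beta}}{m!}\langle j^*\tau,\dots,j^*\tau\rangle^X_{0,m,\beta}$$
is differentially algebraic. So is the $E$-twisted quantum product of $Y$.
\end{Thm}

The bundle $E$ need not be split or homogeneous, and $K_X$ is arbitrary. For instance, $Y$ may be obtained from a flag variety by successively blowing up any smooth subvarieties without rational curves.

\subsection{Torus actions and primitive classes}

\begin{Thm}\label{examples}
The following smooth projective varieties are differentially algebraic:
\begin{enumerate}
\item those admitting a torus action with isolated fixed points;
\item complete intersections in projective space;
\item Fano varieties whose even cohomology is generated by divisors.
\end{enumerate}
\end{Thm}

The hypothesis in (1) is that of the main theorem of \cite{CK}. Part (2) concerns the potential on all of $H^{\mathrm{ev}}$. It therefore includes the primitive classes in even dimension, which the usual $I$-function does not see.

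\subsection{Method and earlier work}
Two cases are classical. Varieties with generically semisimple quantum cohomology are differentially algebraic by Dubrovin's theory \cite{Du}. For Calabi-Yau threefolds with a known Picard-Fuchs equation, nonlinear equations for the mirror map and the Yukawa coupling go back to Lian and Yau \cite{LY}; see also \cite{Mo}. Generalized mirror maps were studied through Birkhoff factorization in \cite{CG}, \cite{Ir2}. The closest relative of Theorem \ref{closure}$(ii)$ is Iritani's theorem that convergence passes to complete intersections \cite{Ir1}.

Our starting point is the following observation. A Birkhoff factorization has infinitely many unknowns, namely the coefficients of a power series in $z$. By homogeneity this series solves a linear differential equation in $z$, and so its coefficients generate a field of finite transcendence degree. It follows that differential algebraicity depends only on the {\em formal} isomorphism class of the quantum connection at $z=0$. We apply this to the mirror theorem and to the decomposition theorems of Iritani and Koto \cite{IK}, \cite{Ir4}. Using those decompositions to move information between varieties is also the basis of \cite{KKPY}.

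\subsection{Further directions}
One may ask whether every smooth projective variety is differentially algebraic. We do not prove this. In particular, we have no method for an arbitrary Calabi-Yau manifold. Odd cohomology and higher genus are not treated.

\section{Quantum products}
This section fixes the notation and collects the results on quantum connections that we use.

\subsection{Three products}
Grade $H=H^{\mathrm{ev}}(Y,\CC)$ by half the cohomological degree, and let $\mu$ be the grading operator. Fix a homogeneous basis $\{\gamma_a\}$ and write $\tau=\sum\tau^a\gamma_a$ and $\p_a=\p/\p\tau^a$. Choose nef line bundles $D_1,\dots,D_\rho$, with ample sum, which form a basis of $N^1(Y)_\QQ$, and put $Q^\beta=\prod Q_i^{D_i\cdot\beta}$. The quantum product on $H[[Q,\tau]]$ is
$$a*_\tau b=\sum_{\beta,m}\frac{Q^\beta}{m!}(ev_1)_*\Big([\overline M_{0,3+m}(Y,\beta)]^{\mathrm{vir}}\cap ev_2^*a\;ev_3^*b\prod_{i>3}ev_i^*\tau\Big).$$

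A globally generated bundle $E$ gives two more products on the same module. The {\em twisted} product $*^E$ is obtained by inserting the Euler class of $\pi_*(f^*E(-x_1))$, where $\pi$ is the universal curve and $f$ the universal map. The {\em local} product $*^{\mathrm{loc}}$ is obtained by replacing $Y$ with the total space of $E^\vee$, for which $ev_1$ is proper. See \cite{IMM} for both.

All three products are commutative and associative with unit $1$, and satisfy the divisor equation. They are homogeneous if $\deg\tau^a=1-\deg\gamma_a$ and $\deg Q^\beta=c\cdot\beta$. Here $c=c_1(Y)$ for the first product and $c=c_1(Y)-c_1(E)$ for the other two. We put $\deg z=1$.

\subsection{The $S$-operator and the cone}
For the ordinary or the twisted product, let $S_\tau=\mathrm{Id}+O(1/z)$ be the Gromov-Witten $S$-operator of \cite[\S5.3, \S7.2]{CK}. It is homogeneous, equals $e^{\tau/z}$ modulo $Q$, and satisfies
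\begin{equation}\label{QDE}
z\p_aS_\tau=S_\tau\circ(\gamma_a*_\tau),\qquad (zQ_i\p_{Q_i}+D_i)S_\tau=S_\tau\circ(D_i*_\tau).
\end{equation}

Let $x$ denote finitely many additional variables. A series in $H[z^{\pm1}][[Q,x]]$ with constant term $1$ lies {\em on the cone} if it equals $S_t(P)$, where $t\in H[[Q,x]]$ has no constant term and $P\in H[z][[Q,x]]$. A first order change $(u,v)$ of $(t,P)$ changes $S_t(P)$ by
\begin{equation}\label{variation}
z^{-1}S_t(u*_tP+zv).
\end{equation}
By induction on the order, $(t,P)$ is therefore unique. In particular it is homogeneous if the series is.

For $\p=\p/\p x_j$ put $\hat\p=z\p$ and $C_\p=(\p t)*_t$. For $\p=Q_i\p_{Q_i}$ put $\hat\p=z\p+D_i$ and $C_\p=(\p t+D_i)*_t$. Then \eqref{QDE} gives
\begin{equation}\label{intertwine}
\hat\p\circ S_t=S_t\circ\nabla_\p,\qquad\nabla_\p:=z\p+C_\p.
\end{equation}

The following lemma goes back to \cite{CG}; see also \cite{Gi2}.

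\begin{Lemma}\label{flow}
If $F$ lies on the cone and $\Phi$ is a polynomial in the operators $\hat\p$, then $F_s=e^{s\Phi/z}F$ lies on the cone, with $s$ a new variable.
\end{Lemma}

\begin{proof}
Suppose that $F'=S_t(P)$ satisfies $F_s-F'\equiv s^nw$ modulo $s^{n+1}$. For $n=1$ we can take $F'=F$. Modulo $s^n$,
$$nzs^{n-1}w\equiv\Phi F'-z\p_sF'.$$
By \eqref{intertwine}, $S_t^{-1}$ maps the right-hand side to a series without negative powers of $z$. Hence, at $s=0$, we have $w=z^{-1}S_t(w')$ with $w'\in H[z][[Q,x]]$. Since $P|_{z=0}$ is invertible for $*_t$, we can write $w'=u*_tP+zv$ with $u$ independent of $z$. By \eqref{variation}, the pair $(t+s^nu,P+s^nv)$ approximates $F_s$ to one more order.
\end{proof}

\subsection{Decomposition and duality}
The quantum connection of $Y$ consists of the commuting operators
$$\p_a+z^{-1}(\gamma_a*_\tau),\qquad z\p_z-z^{-1}U+\mu-\tfrac12\dim Y,$$
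where $U$ is quantum multiplication by $c_1(Y)+\sum(1-\deg\gamma_a)\tau^a\gamma_a$.

Let $\hat Y$ be either $\PP(F)$, with $F$ of rank $r\geq2$, or the blow-up of $Y$ along a smooth $Z$ of codimension $r\geq2$. Put $Y_1=Y$. For $2\leq j\leq r$, put $Y_j=Y$ in the first case and $Y_j=Z$ in the second.

\begin{Thm}[\cite{IK}, \cite{Ir4}]\label{decomposition}
The structure constants of $\hat Y$ lie in a ring $\mathcal R=\CC((q^{-1/s}))[[Q,\hat\tau]]$ over which the following data exist.
\begin{enumerate}
\item A change of variables $\hat\tau\mapsto(\varsigma_1,\dots,\varsigma_r)$, with $\varsigma_j\in H^{\mathrm{ev}}(Y_j)\otimes\mathcal R$ and with invertible Jacobian.
\item An isomorphism over $\mathcal R[[z]]$ between the quantum connection of $\hat Y$ and the direct sum of the pull-backs by $\varsigma_j$ of the quantum connections of the $Y_j$.
\end{enumerate}
In the pull-backs, the Novikov monomial of a curve in $Y_j$ is replaced by that of its image in $Y$ times a power of $q$.
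\end{Thm}

The original statements are for all of cohomology and preserve parity. We also need the non-equivariant form of quantum Serre duality.

\begin{Thm}[\cite{CG}, \cite{IMM}]\label{Serre}
Substitute $Q^\beta\mapsto(-1)^{c_1(E)\cdot\beta}Q^\beta$ in the local product. There is a series $g\in H[[Q,\tau]]$, equal to $\tau$ modulo $Q$, such that $(\p_ag)*^{\mathrm{loc}}_g$ and $\gamma_a*^E_\tau$ are adjoint for the Poincar\'e pairing of $Y$.
\end{Thm}

\section{Differentially algebraic series}

\subsection{Tame fields}
Let $K\supset\CC$ be a field with a set of $\CC$-linear derivations. We call a subfield $k\supset\CC$ {\em tame} if it is stable under the derivations and has finite transcendence degree over $\CC$. A compositum of two tame fields is tame.

A tame field generated by the derivatives of one element $f$ is finitely generated. Indeed, adjoin to a transcendence basis its first derivatives and $f$. The resulting field is stable under the derivations, since it is algebraic over the field generated by the basis. This gives the finite system mentioned in the introduction.

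We will often use the fact that a homomorphism of $\CC$-algebras from a domain to a field cannot increase transcendence degree. In particular, let $f$ be differentially algebraic and let $g$ be any tuple of series that can be substituted into $f$. Then the values at $g$ of all derivatives of $f$ generate a field of finite transcendence degree. By the chain rule, compositions and inverses of differentially algebraic maps are differentially algebraic. A series whose first derivatives are differentially algebraic is so as well.

For any of the three products, let $\cD$ be the $\CC$-algebra generated by the structure constants and all their $\tau$-derivatives. The divisor equation expresses $Q_i\p_{Q_i}$ as a $\tau$-derivative. So the product is differentially algebraic if and only if $\cD$ has finite transcendence degree. For the same reason, $F_Y$ and $F_{X/Y}$ are differentially algebraic if and only if their third $\tau$-derivatives are.

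\subsection{The Gauge Lemma}

\begin{Lemma}\label{finite}
Let $k\subset K$ be fields of characteristic zero. Suppose that $y\in K((z))^n$ satisfies $dy/dz=My$, where $M$ has entries in $k((z))$. Then the coefficients of the components of $y$ span a $k$-subspace of $K$ of dimension at most $n$.
\end{Lemma}

\begin{proof}
Apply a $k$-linear map $\ell:K\to k$ to each coefficient. Then $\ell(y)$ is a solution in $k((z))^n$, and such solutions form a $k$-space of dimension at most $n$. Moreover, $\ell(y)=0$ only if $\ell$ vanishes on the span of the coefficients.
\end{proof}

\begin{Lemma}[Gauge Lemma]\label{gauge}
Let $k\subset K$ be tame. Suppose that $\mathbf P\in GL_N(K[[z]])$ satisfies
$$z\p\mathbf P+C_\p\mathbf P=\mathbf PA_\p\quad\text{for all }\p,\qquad z^2\p_z\mathbf P+M\mathbf P=\mathbf PB.$$
Here $C_\p$ has entries in $K$, $M$ has entries in $K[z]$, and $A_\p,B$ have entries in $k[[z]]$. Then the entries of all $C_\p$ lie in a tame field.
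\end{Lemma}

\begin{proof}
Let $k'$ be generated over $k$ by the coefficients of $\mathbf P$. Apply Lemma \ref{finite} to the last equation, over the field obtained from $k$ by adjoining the finitely many coefficients of $M$. It shows that $k'$ has finite transcendence degree.

At $z=0$ the other equations give $C_\p=\mathbf P(0)A_\p(0)\mathbf P(0)^{-1}$, which has entries in $k'$. Hence the coefficients of $\p\mathbf P=z^{-1}(\mathbf PA_\p-C_\p\mathbf P)$ lie in $k'$, and $k'$ is tame.
\end{proof}

The next lemma lets us return to flat coordinates.

\begin{Lemma}\label{coordinates}
Let $\iota:\cD\to K$ be an injective homomorphism, and let $t=\sum t^a\gamma_a\in H\otimes K$ satisfy the chain rule $\p\iota(f)=\sum_a(\p t^a)\iota(\p_af)$. Assume that the vectors $\p t$ span $H\otimes K$, and that the matrices $C_\p=\sum_a(\p t^a)\iota(\gamma_a*)$ have entries in a tame field $k$. Then the product is differentially algebraic.
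\end{Lemma}

\begin{proof}
We have $\p t=C_\p(1)\in H\otimes k$. So there are $k$-linear combinations $\delta_a$ of the derivations with $\delta_at=\gamma_a$. The same combinations of the $C_\p$ show that $\iota$ maps the structure constants into $k$. Since $\iota(\p_af)=\delta_a\iota(f)$ and $\delta_a$ preserves $k$, we get $\iota(\cD)\subset k$.
\end{proof}

\subsection{The semisimple case}

\begin{Prop}[\cite{Du}]\label{semisimple}
If the quantum cohomology of $Y$ is generically semisimple, then $Y$ is differentially algebraic.
\end{Prop}

\begin{proof}
The eigenvalues of $U$ are canonical coordinates, so they are distinct and the vectors $U^j(1)$ span. Let $k$ be generated by the entries of $U$. Then each $C_a=\gamma_a*$ is a polynomial in $U$ over $k$. Flatness gives $\p_aU=C_a+[C_a,\mu]$, so $k$ is tame.
\end{proof}

\section{Projective bundles, blow-ups and zero loci}

\subsection{Ascent and descent}

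\begin{Prop}\label{ascent}
In the situation of Theorem \ref{decomposition}, if all $Y_j$ are differentially algebraic, then so is $\hat Y$. Conversely, if $\PP(F)$ is differentially algebraic, then so is $Y$.
\end{Prop}

\begin{proof}
Let $K$ be the fraction field of $\mathcal R$.

For the first statement, use the derivations $\p/\p\varsigma_j^a$. Let $k$ be generated by the $\varsigma_j^a$ and by the pull-backs of the algebras $\cD$ of the $Y_j$. It is tame, and the direct sum connection has its coefficients in $k$. The matrix of the isomorphism in Theorem \ref{decomposition} therefore satisfies the hypotheses of the Gauge Lemma, with $C_\p=(\p\hat\tau)*_{\hat\tau}$. Now apply Lemma \ref{coordinates} with $t=\hat\tau$.

For the converse, use the derivations $\p/\p\hat\tau^a$. Let $k$ be a tame field containing the $\hat\tau^a$ and the structure constants of $\PP(F)$. The projector $\Pi$ onto the first summand commutes with the connection:
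$$z\p_a\Pi=[\Pi,\gamma_a*],\qquad z^2\p_z\Pi=[U-z\mu,\Pi].$$
By Lemma \ref{finite} and the second equation, the coefficients of $\Pi$ generate an extension $k'$ of $k$ of finite transcendence degree. By the first equation, $k'$ is tame.

Some of the columns of $\Pi$ form a basis of its image over $K[[z]]$. In that basis the connection has its coefficients in $k'$. Comparing with the standard basis of the first summand, the Gauge Lemma puts the entries of all $(\p_a\varsigma_1)*_{\varsigma_1}$ in a tame field. The vectors $\p_a\varsigma_1$ span, since the Jacobian is invertible.

To apply Lemma \ref{coordinates}, it remains to see that pull-back by $\varsigma_1$ is injective on $\cD$. By homogeneity and the divisor equation, the coefficient of $Q^\beta$ in an element of $\cD$ is $e^{\int_\beta\tau}$ times a polynomial in $\tau$. The components of $\varsigma_1|_{Q=0}$ are algebraically independent. So the terms of lowest degree in $Q$ of a nonzero element have nonzero pull-back.
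\end{proof}

\subsection{Proof of Theorem \ref{closure}}
Part $(i)$ is contained in Proposition \ref{ascent}. We prove $(ii)$ in three steps.

First, $\PP(E^\vee\oplus\cO)$ is differentially algebraic by $(i)$. It contains the total space of $E^\vee$ as the complement of the divisor $\PP(E^\vee)$. The class $p$ of this divisor is nef, because $E$ is globally generated. Use the Novikov variables $(Q,q)$ attached to $(D_1,\dots,D_\rho,p)$.

A connected curve of $p$-degree zero which meets the total space of $E^\vee$ is contained in it. Hence the local product $a*^{\mathrm{loc}}_\tau b$ is obtained as follows: pull $a,b,\tau$ back to $\PP(E^\vee\oplus\cO)$, take the quantum product there, set $q=0$, and restrict to the total space. These operations preserve differential algebraicity. So the local product is differentially algebraic.

Second, let $g$ be as in Theorem \ref{Serre}. Let $k$ be generated by the values at $g$ of the elements of the algebra $\cD$ of the local product, with the signs of the $Q^\beta$ changed as in that theorem. This field has finite transcendence degree. Writing $\dagger$ for the adjoint, consider the linear map
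$$L(b)=(b*^{\mathrm{loc}}_g)^\dagger(1).$$
It has entries in $k$ and is the identity modulo $Q$. By Theorem \ref{Serre}, $L(\p_ag)=\gamma_a*^E1=\gamma_a$. Thus $\p_ag=L^{-1}(\gamma_a)$ lies in $H\otimes k$, and the chain rule shows that $k$ is stable under all $\p_a$. By Theorem \ref{Serre} again, $k$ contains the structure constants of $*^E$. So the twisted product is differentially algebraic.

Third, functoriality of virtual classes \cite{KKP} gives
$$\p_a\p_b\p_cF_{X/Y}=\int_Ye(E)\cup(\gamma_a*^E_\tau\gamma_b)\cup\gamma_c,$$
which finishes the proof. \qed

\section{Targets with torus actions}

\subsection{Proof of Theorem \ref{examples}(1)}
Choose a subgroup $\CC^*$ of the torus which has isolated fixed points, and put
$$\cY=(Y\times(\CC^m\setminus0))/\CC^*\longrightarrow\PP^{m-1}.$$
Let $h$ be the pull-back of the hyperplane class. A fiber $Y$ is the zero locus of a regular section of $\cO(h)^{\oplus(m-1)}$. The restriction $H^*(\cY)\to H^*(Y)$ is surjective, and numerical curve classes of $Y$ inject into those of $\cY$. By Theorem \ref{closure}$(ii)$ and Proposition \ref{semisimple}, it is enough to prove the following.

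\begin{Lemma}
For large $m$, the small quantum cohomology of $\cY$ is generically semisimple.
\end{Lemma}

\begin{proof}
Take the $D_i$ ample, and lift them to ample classes on $\cY$. Let $q$ be the Novikov variable attached to $h$, and let $K$ be the fraction field of $\CC[[Q]]$.

Let $\cA$ be the small quantum cohomology of $\cY$ over $K[[q]]$. Let $\mathcal B$ be the small equivariant quantum cohomology of $Y$ over $K[[h]]$, with $h$ the equivariant parameter. The genus zero invariants of $\cY$ in fiber classes are given by the equivariant invariants of $Y$, so
$$\cA/(q)=\mathcal B/(h^m).$$
The discriminant of $\mathcal B$ over $K[[h]]$ is nonzero, since by the localization theorem it is nonzero at $Q=0$. Take $m\geq2$ larger than its order of vanishing at $h=0$.

Write $h^{*m}=qu$ in $\cA$. We claim that $u$ is a unit. It suffices to check this in $\cA/(q,h)$, which is the small quantum cohomology of $Y$ over $K$. There $u$ is the restriction to a fiber of the coefficient of $q$ in $h*h^{m-1}$.

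By the divisor equation, the pairing of this class with $\gamma\in H$ counts curves of $h$-degree one meeting a first fiber, and meeting $\gamma$ in a second fiber. Such curves lie over the line $\ell$ joining the two base points. The normal bundle of $\cY|_\ell$ is $\cO(h)^{\oplus(m-2)}$, and its pull-back twisted down by the two markings has no cohomology. The count therefore agrees with the count of sections of $\cY|_\ell\to\ell$. Up to a monomial in $Q$, it defines the Seidel element of the action, which is invertible \cite{Se}, \cite[\S3]{Ir3}. This proves the claim.

It follows that $(q)=(h^{*m})$ and that $h$ is not a zero divisor in $\cA$. Hence $\cA$ is a finite free $K[[h]]$-algebra which agrees with $\mathcal B$ modulo $h^m$. By the choice of $m$, its discriminant is nonzero. So $\cA[1/h]=\cA[1/q]$ is reduced, and thus semisimple over $K((q))$.
\end{proof}

\subsection{Proof of Theorem \ref{examples}(2)}
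Let $X\subset\PP^N$ have dimension $n$ and multidegree $(d_1,\dots,d_c)$, with all $d_i\geq2$.

If $n$ is odd, all even classes are ambient and Theorem \ref{closure}$(ii)$ applies. If $n=2$, then either $K_X$ is nef and there are no genus zero invariants of positive degree, or $X$ is a del Pezzo surface, covered by part (1) and Theorem \ref{closure}$(i)$. Quadrics are covered by part (1). Even-dimensional intersections of two quadrics are generically semisimple \cite{Hu2}.

In the remaining cases $n=2k\geq4$, and the monodromy group is Zariski dense in the orthogonal group of the primitive cohomology; see \cite[\S4.4]{De} and \cite{ABPZ}. As observed in \cite{Hu1}, deformation invariance then gives
$$F_X(\tau+v)=\Theta(Q,\tau,(v,v))$$
for a power series $\Theta$, where $\tau$ is ambient and $v$ is primitive.

It is enough to prove that $F_X(\tau+yv_0)$ is differentially algebraic for one primitive $v_0$ with $(v_0,v_0)\neq0$. Indeed, differentiation in the last variable of $\Theta$ is then a constant multiple of $y^{-1}\p_y$. We will realize such a $v_0$ as an ambient class for a different embedding.

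Put $d=d_c$ and $F=\cO(1)^{\oplus(k+1)}\oplus\cO(d-1)^{\oplus(k+1)}$ on $\PP^N$. Let $Y\subset\PP(F)$ be the smooth quadric bundle of lines isotropic for the form $\sum a_ib_i$. The torus of $\PP^N$ and the torus scaling each $(a_i,b_i)$ with weights $(1,-1)$ act together on $Y$ with isolated fixed points. The bundle
$$E=F/\cO_{\PP(F)}(-1)\oplus\bigoplus_{i<c}\cO(d_i)$$
on $Y$ is generated by the sections coming from tuples of polynomials $(a,b,f_1,\dots,f_{c-1})$.

Take a general tuple. Since $F$ has rank $n+2$, the section $(a,b)$ has no zero on the $(n+1)$-fold $\{f=0\}$. The zero locus in $Y$, which is smooth by Bertini's theorem, therefore projects isomorphically to $\{f=0,\ \sum a_ib_i=0\}$. By deformation invariance we may take this variety to be $X$.

By Bertini's theorem again, $X$ meets the subvariety $\{a=0\}$ of $Y$ transversally, in $\Lambda=\{f=a=0\}$. This has dimension $k$ and degree $(\deg X)/d$. If $h$ is the hyperplane class, then $h^k$ is indivisible in $H^n(X,\ZZ)$ by the Lefschetz theorem. Hence $v_0=[\Lambda]-h^k/d$ is a nonzero rational primitive class of type $(k,k)$. The Hodge-Riemann relations give $(v_0,v_0)\neq0$. Since $v_0$ is restricted from $Y$, part (1) and Theorem \ref{closure}$(ii)$ finish the proof. \qed

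\section{$I$-functions and mirror maps}

\subsection{From the small $I$-function to the big potential}
A power series is {\em D-finite} if its derivatives span a finite-dimensional space over the field of rational functions. By Lipshitz \cite{Li1}, \cite{Li2}, D-finiteness is preserved by coefficientwise products. It is also preserved by setting a variable equal to $1$, when this involves only finite sums.

We call a homogeneous series $F\in H[z^{\pm1}][[Q,x]]$ D-finite if its components at $z=1$ are. In that case the series obtained from $F$ by applying monomials in the $\hat\p$ span a finite-dimensional space over $\CC(Q,x,z)$.

\begin{Prop}\label{criterion}
Suppose that $H$ is generated by the $D_i$, and that the cone of $Y$ contains a D-finite series $I\in H[z^{\pm1}][[Q]]$, homogeneous of degree zero. Then $Y$ is differentially algebraic.
\end{Prop}

\begin{proof}
We first enlarge $I$ to a family with enough parameters. The construction is a variant of the big $I$-functions of \cite{CK2} and \cite{Gi2}, chosen so as to preserve D-finiteness.

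Take a basis of $H$ consisting of monomials $\gamma_a=D_{i_1}\cdots D_{i_k}$, where $k=k_a\geq0$. Write $\hat\p_i=zQ_i\p_{Q_i}+D_i$ and put
$$\mathsf G_a=\sum_{n\geq0}\frac{x_a^n}{n!\,z^n}\prod_{l=1}^{k}\prod_{j=0}^{n-1}(\hat\p_{i_l}-jz),\qquad F=\Big(\prod_a\mathsf G_a\Big)I.$$
Applying $\mathsf G_a$ amounts to applying $\prod_l(1+s_l)^{\hat\p_{i_l}/z}$, then applying $\exp(z^{-1}x_a\prod_lz\p_{s_l})$, and then setting all $s_l=0$. So $F=S_t(P)$ lies on the cone by Lemma \ref{flow}. It is homogeneous for $\deg x_a=1-k_a$. Also $\p t/\p x_a=\gamma_a$ at the origin, so $x\mapsto t$ is a change of variables.

At $z=1$, the operator $\mathsf G_a$ multiplies the coefficient of $\prod Q_i^{b_i}$ by
$$\sum_nx_a^n\,(n!)^{k-1}\prod_l\binom{D_{i_l}+b_{i_l}}{n}.$$
The array $\binom{D+b}{n}$ has the D-finite generating series $(1+x)^D/(1-Q(1+x))$. Hence $F$ is D-finite.

Let $\nabla^{\mathbf n}$ run over the monomials in the operators $\nabla_\p$ of \eqref{intertwine}. Let $k_0$ be generated over $\CC(Q,x)$ by the $z$-coefficients of the components of all $\nabla^{\mathbf n}P$. We show that $k_0$ is tame.

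By D-finiteness and \eqref{intertwine}, finitely many $\nabla^{\mathbf n}P$ span all the others over $\CC(Q,x,z)$. Let $\mathbf P$ be the matrix with these columns. Its coefficients generate $k_0$, and
$$z\p\mathbf P+C_\p\mathbf P=\mathbf PA_\p$$
with $A_\p$ rational in $(Q,x,z)$. The columns are homogeneous, so Euler's identity expresses $z\p_z\mathbf P$ through $\mathbf P$ and the $\p\mathbf P$. We obtain a linear differential equation in $z$ for $\mathbf P$. Its coefficients are rational in $z$, $Q$, $x$ and the finitely many entries of the $C_\p$. By Lemma \ref{finite}, $k_0$ has finite transcendence degree.

The vectors $\nabla_{\p/\p x_a}P|_{z=0}$ form a basis, and $C_\p$ maps them to the vectors $\nabla_\p\nabla_{\p/\p x_a}P|_{z=0}$. So $C_\p$ has entries in $k_0$. Since $z\p=\nabla_\p-C_\p$, the field $k_0$ is stable under all $\p$. Now apply Lemma \ref{coordinates} with the derivations $\p/\p x_a$.
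\end{proof}

For a Fano variety the small quantum product is polynomial in $Q$. So $S_0(1)$ is D-finite by \eqref{QDE}, and Proposition \ref{criterion} proves Theorem \ref{examples}(3).

\subsection{Proof of Theorem \ref{GIT}$(i)$}
Take for the $D_i$ characters in the GIT chamber of $\theta$ which span a cone containing $\theta$ in its interior. They are nonnegative on effective quasimap classes \cite[Lemma 3.2.1]{CKM}. Thus quasimap generating series are power series in $Q$.

\begin{Lemma}\label{Dfinite}
Under the hypotheses of Theorem \ref{GIT}, the small $E$-twisted $I$-function $I^G$ of $Y$ is D-finite.
\end{Lemma}

\begin{proof}
The corresponding series $I^T=\sum\tilde Q^{\tilde\beta}I^T_{\tilde\beta}$ for $V\git T$ is Givental's hypergeometric series \cite{Gi1}. Up to its usual logarithmic prefactor it solves a GKZ system. Such systems are holonomic \cite{Ad}, so $I^T$ is D-finite.

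Webb's abelianization theorem \cite{We} gives the following identity in the cohomology of $V^s(G)/T$, with products over the positive roots:
$$\Big(\prod_\alpha\alpha\Big)I^G_\beta=\sum_{\tilde\beta\mapsto\beta}\ \prod_\alpha(-1)^{\tilde\beta(\alpha)}\big(\alpha+\tilde\beta(\alpha)z\big)\cdot I^T_{\tilde\beta}.$$
Extend the $D_i$ to a rational basis of characters of $T$ in the chamber of $\theta$. The right-hand side is then obtained from $I^T$ by applying a differential operator, rescaling the variables, and setting the additional variables equal to $1$. The last step involves only finite sums. Hence the right-hand side is D-finite.

Finally, multiplication by $\prod\alpha$ is injective on classes pulled back from $Y$, as one sees by integrating over the fibers $G/B$ of $V^s(G)/B\to Y$.
\end{proof}

By Kirwan surjectivity, $H^*(Y,\CC)$ is generated by the Chern classes of the bundles associated to finitely many representations $F_1,\dots,F_m$. Let $\hat Y$ be the fiber product over $Y$ of their full flag bundles. It is a tower of projective bundles, and its cohomology is generated by divisors.

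Moreover, $\hat Y$ comes from an admissible triple. For each $F_l$ of rank $r\geq2$, multiply $G$ by $\prod_{i<r}GL_i$ and add to $V$ the space
$$\bigoplus_{i=1}^{r-2}\mathrm{Hom}(\CC^i,\CC^{i+1})\oplus\mathrm{Hom}(\CC^{r-1},F_l).$$
Linearize by a large multiple of $\theta$ plus the usual determinant characters. By the Hilbert-Mumford criterion, a point is semistable exactly when its $V$-component is semistable and all the maps are injective. Similarly, the abelian quotient is a tower of projective bundles over $V\git T$.

The small $I$-function of $\hat Y$ is homogeneous of degree zero. It lies on the cone by Zhou's theorem \cite{Zh}, and it is D-finite by Lemma \ref{Dfinite}. So $\hat Y$ is differentially algebraic by Proposition \ref{criterion}. Descending the tower with Proposition \ref{ascent}, we conclude that $Y$ is as well. \qed

\subsection{Proof of Theorem \ref{GIT}$(ii)$}
We work in the $E$-twisted theory. Its product is differentially algebraic by part $(i)$ and Theorem \ref{closure}$(ii)$. Let $K$ be the fraction field of $\CC[[Q,\tau]]$. Let $k\subset K$ be a tame field containing the variables and the structure constants.

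By \cite[Lemma 6.4.1]{CK}, $\tau=\tau^{\infty,\varepsilon}(\mathbf t)$ is characterized by the congruence $J^\varepsilon(\mathbf t)\equiv S_\tau(P)$ modulo $1/z^2$, where $P$ has no negative powers of $z$. By the definition of $J^\varepsilon$, we also have $J^\varepsilon(\mathbf t)\equiv J^\varepsilon(0)+\mathbf t/z$ modulo $1/z^2$. Put
$$\Psi(Q,\tau,z)=S_\tau^{-1}\big(J^\varepsilon(0)\big),$$
with $\tau$ an independent variable. The congruence then says that
\begin{equation}\label{residue}
\mathbf t=-\operatorname{Res}_{z=0}\Psi(Q,\tau,z)\,dz.
\end{equation}
The right-hand side equals $\tau$ modulo $Q$, and $\tau^{\infty,\varepsilon}$ is its inverse. It therefore suffices to show that the residue is differentially algebraic.

Suppose first that $\varepsilon>0$. Modulo $1/z^2$, only the finitely many classes with $\beta(L_\theta)\leq1/\varepsilon$ contribute to $J^\varepsilon(0)$; see \cite[\S5.1]{CK}. So the residue is a polynomial in $Q$ and in finitely many $z$-coefficients of $S_\tau$. These coefficients are differentially algebraic by induction, because \eqref{QDE} expresses the first derivatives of each through the preceding one.

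Now let $\varepsilon=0+$, so that $J^\varepsilon(0)$ is the small $I$-function. In general the residue is now an infinite sum. Use the derivations $Q_i\p_{Q_i}$ and $\p_a$, and let $\cN$ be the $k[z^{\pm1}]$-module spanned by the components of all $\nabla^{\mathbf n}\Psi$. It is torsion-free. It is stable under each $\p$, since $z\p=\nabla_\p-C_\p$. By homogeneity it is also stable under $\p_z$.

By Lemma \ref{Dfinite}, finitely many $\hat\p$-derivatives of the $I$-function, including the function itself, satisfy a closed linear system with coefficients in $\CC(Q,z)$. Let $\Delta(Q,z)$ be a common denominator of these coefficients. By \eqref{intertwine}, $\cN[1/\Delta]$ is finitely generated over $k[z,1/(z\Delta)]$.

A finitely generated module with connection over this ring is holonomic over the Weyl algebra $k\langle z,\p_z\rangle$. So is its submodule $\cN$. Hence $\cN/\p_z\cN$ is finite-dimensional over $k$; see \cite[Chapter 1]{Bj}.

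The residue is a $k$-linear map $\cN\to K$ which kills $\p_z\cN$ and commutes with each $\p$. Its image is therefore a finite-dimensional $k$-space stable under the derivations, and so it generates a tame field. This field contains the components of the right-hand side of \eqref{residue}. \qed

\end{document}
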